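\documentclass[prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Measuring the Spin and Quadrupole Moment of a Supermassive Black Hole via Gravitational Radiation from an Orbiting Stellar Mass Black Hole Binary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stellar-mass binary black hole (BBH) orbiting a supermassive black hole (SMBH) is a clock whose gravitational waves record the orbit. Existing forecasts for space-based detectors take the SMBH to be a Schwarzschild or Kerr black hole. In this work, we leave its quadrupole moment free, together with its spin vector and any slow modulation of the BBH signal. We invert the Fisher matrix in closed form for both rapid and slow nodal precession, at any nonzero eccentricity and to leading post-Newtonian order. Nodal precession splits each harmonic of the Doppler delay into three lines whose amplitudes fix the absolute size of the orbit, which frees the pericenter advance to measure the quadrupole. We find that the dimensionless quadrupole has uncertainty $\Delta Q=F\sigma_t/M$, where $M$ is the SMBH mass and $\sigma_t$ is the timing precision of the whole signal. Once the node completes a few cycles, $F$ is an explicit function of eccentricity and orientation alone. For a tilted orbit at $30M$ around a $10^8M_\odot$ SMBH, seen by LISA with a signal-to-noise ratio of about 13, the formulas give $\Delta Q\approx0.03$ and a mass uncertainty of $0.04\%$. These triples can therefore test the no-hair theorem. If the Kerr metric is assumed, the same source gives the spin to about $10^{-4}$, compared with the few percent quoted so far.
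\end{abstract}

\maketitle

\section{Introduction}

Galactic nuclei are a possible birthplace of the binary black holes (BBHs) seen by ground-based gravitational wave (GW) detectors \cite{Bartos}. Tidal capture or disk migration may bring some of these binaries very close to the central supermassive black hole (SMBH) \cite{ChenHan,PengChen}. A space-based detector would follow such a BBH for years, and the Doppler modulation of the signal would trace its orbit around the SMBH \cite{Inayoshi,Randall}.

The Newtonian Doppler shift gives only the projected size of this outer orbit, so a second effect is needed to weigh the SMBH. Yu and Chen used de Sitter precession of the BBH \cite{YuChen}, Sberna et al.\ the Shapiro delay \cite{Sberna}, and Kuntz and Leyde the transverse Doppler shift and gravitational redshift \cite{Kuntz}. Laeuger et al.\ showed that pericenter precession brings the mass uncertainty below $0.1\%$ \cite{Laeuger}. They assumed a nonspinning SMBH and a BBH with known masses and coalescence time and phase. The first assumption matters, since at a semimajor axis of 100 gravitational radii a spin can change the pericenter advance by $10\%$ or more.

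Fang et al.\ showed that the spin leaves a distinguishable imprint on the waveform \cite{Fang}. The most complete forecast we know is by Wu et al., who computed numerical Fisher matrices for generic Kerr orbits \cite{WuKerr}. For loud sources they report uncertainties of order $10^{-5}$ in the mass and a few percent in the spin. Later papers add gas drag and lensing \cite{WuGas,WuLens}. None of these studies treats the quadrupole moment as an independent parameter, so none tests the no-hair relation between mass, spin and quadrupole \cite{Hansen}.

Such tests have been designed for other sources. Ryan showed that precession frequencies encode the multipoles \cite{Ryan}, and extreme mass ratio inspirals read them off by sweeping through a range of radii around SMBHs of about $10^6M_\odot$ \cite{BC07}. Will proposed astrometry of two or more stars near Sgr~A* \cite{Will}. The closest analogue of our problem is a pulsar orbiting a black hole \cite{WK,Liu,Psaltis,Hu}. There Wex and Kopeikin found the secular effect of the quadrupole to be hidden by frame dragging, and turned to its small periodic signature \cite{WK}.

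In this work, we show that a single BBH on an orbit of fixed size measures the quadrupole through its secular effect. The uncertainty is smaller than the periodic signature allows by a factor that grows linearly with the orbital radius. We also obtain closed forms for the mass and spin uncertainties. The timing model, the precession rates and the idea of an orbit-averaged error analysis are taken from pulsar timing \cite{BT,BO,WK}, and reading geometry from the amplitudes of a frequency triplet is familiar from oblique pulsators \cite{Kurtz}. To our knowledge, the use of the nodal triplet as a ruler for the quadrupole, the reduced Fisher matrix (\ref{eq:reduced}), and the uncertainties in Sec.~\ref{sec:results} are new.

Section~\ref{sec:system} describes the orbit and waveform, and Sec.~\ref{sec:fisher} reduces the Fisher matrix. Section~\ref{sec:results} states the uncertainties, and Sec.~\ref{sec:conclusion} discusses their limits. Appendix~\ref{app:validity} estimates the neglected terms, and App.~\ref{app:derivation} contains the derivations. We set $G=c=1$, and all masses and lengths include the cosmological redshift.

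\section{Mathematical Description of the Triple System with a Spinning SMBH}
\label{sec:system}

\subsection{Geometry}

The SMBH has mass $M$, spin $\chi M^2\hat S$ with $\chi>0$, and mass quadrupole $-QM^3$. For a Kerr black hole, $Q=\chi^2$. We take any higher multipoles to be smooth functions of $\chi$ and $Q$. The outer orbit has semimajor axis $a$ and eccentricity $0<e<1$, and is tilted by an angle $I$ from the SMBH equator. We write
\begin{equation}
\eta=\sqrt{1-e^2},\qquad p=\frac{a\eta^2}{M},\qquad x=\cos I .
\end{equation}

With $\hat S$ as the polar axis, the line of sight to the source and the orbit normal are
\begin{equation}
\hat N=(\sin\theta,0,\cos\theta),\qquad
\hat L=(\sin I\cos\Lambda,\ \sin I\sin\Lambda,\ \cos I).
\end{equation}
We assume $\sin\theta\sin I\neq0$ and define the inclination by $\cos\iota=\hat N\cdot\hat L$. The orbital plane is spanned by $\hat u_1=\partial\hat L/\partial I$ and $\hat u_2=(-\sin\Lambda,\cos\Lambda,0)$, and the pericenter lies at angle $\omega$ from $\hat u_1$. In terms of the mean anomaly $\ell=E-e\sin E$, the BBH position is
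\begin{equation}
\vec r=a\,{\rm Re}(\zeta e^{i\omega})\,\hat u_1+a\,{\rm Im}(\zeta e^{i\omega})\,\hat u_2,
\qquad \zeta=\cos E-e+i\eta\sin E .
\end{equation}
Table~\ref{tab:params} lists the ten outer parameters.

\begin{table}[h]
\begin{tabular}{|c|c|}
\hline
Parameters & Definition\\
\hline
$a,\ e$ & Semimajor Axis and Eccentricity\\
$I,\ \theta$ & Angles of $\hat L$ and $\hat N$ from the SMBH Spin\\
$\ell_0,\ \omega_0,\ \Lambda_0$ & Orbital Angles at $t=0$\\
$n,\ \dot\omega,\ \dot\Lambda$ & Radial, Pericenter and Nodal Frequencies (Equivalent to $M,\chi,Q$)\\
\hline
\end{tabular}
\caption{Outer parameters. All ten are varied.}
\label{tab:params}
\end{table}

\subsection{BBH Orbit around a Spinning SMBH}

The angles $\ell,\omega,\Lambda$ advance at constant mean rates $n,\dot\omega,\dot\Lambda$. For a test body, the standard post-Newtonian (PN) expressions are \cite{BO,Will,CKP}
\begin{align}
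M&=n^2a^3\,[1+O(p^{-1})],\label{eq:kepler}\\
\nu\equiv\frac{\dot\Lambda}{n}&=\frac{2\chi}{p^{3/2}}-\frac{3Qx}{2p^2}+O(p^{-5/2}),\label{eq:nu}\\
k\equiv\frac{\dot\omega}{n}&=\frac3p-\frac{6\chi x}{p^{3/2}}+\frac{3[18+e^2+Q(5x^2-1)]}{4p^2}+O(p^{-5/2}).\label{eq:k}
\end{align}
The term $18+e^2$ comes from expanding the Schwarzschild advance of Ref.~\cite{CKP}. It depends on the radial coordinate and does not enter our leading-order uncertainties. The spin cancels in the combination
\begin{equation}
k+3x\nu=\frac3p+\frac{3[18+e^2-Q(1+x^2)]}{4p^2}+O(p^{-5/2}),
\label{eq:key}
\end{equation}
and the coefficient of $Q$ never vanishes. The frequencies therefore give $Q$ if $p$ and $x$ can be measured separately.

Over an observation of length $T$, the node advances by
\begin{equation}
\dot\Lambda T\simeq25\left(\frac{\chi}{0.9}\right)\left(\frac{10^8M_\odot}{M}\right)\left(\frac{30M}{a}\right)^3\left(\frac{0.91}{1-e^2}\right)^{3/2}\left(\frac{T}{5\,{\rm yr}}\right).
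\end{equation}
The pericenter moves faster by the factor $3\sqrt p/(2\chi)$. We assume $p\gg1$ and $\dot\omega T\gg1$ throughout.

\subsection{Waveform}

In each detector channel the signal is $h={\rm Re}[He^{i\Phi(\tau)}]$. Here $\Phi$ is the intrinsic GW phase, and $\tau$ is the BBH proper time, rescaled to advance at the mean rate of coordinate time. The complex amplitude $H$ contains the antenna pattern, the detector motion and the de Sitter precession. Up to a constant, a wavefront emitted at $\tau$ arrives at $\tau+D$, where \cite{BT,Kuntz}
\begin{equation}
D=\hat N\cdot\vec r+\gamma\sin E,\qquad \gamma=2ena^2\simeq2e\sqrt{Ma}.
\label{eq:delay}
\end{equation}
These are the Doppler (Roemer) and Einstein delays. The first can be written as
\begin{equation}
\hat N\cdot\vec r={\rm Re}(\zeta e^{i\omega}V),\qquad
V=a\hat N\cdot(\hat u_1-i\hat u_2)=A\cos\Lambda+iB\sin\Lambda-C,
\end{equation}
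with $|V|=a\sin\iota$ and
\begin{equation}
A=a\sin\theta\cos I,\qquad B=a\sin\theta,\qquad C=a\cos\theta\sin I .
\end{equation}
Equivalently, $V=\sum_{m=-1}^{1}c_me^{im\Lambda}$, where $c_{\pm1}=(A\pm B)/2$ and $c_0=-C$. Each harmonic of the delay is thus a triplet with spacing $\dot\Lambda$. Its three amplitudes can be inverted:
\begin{equation}
x=\frac AB,\qquad a^2=B^2+\frac{B^2C^2}{B^2-A^2}.
\label{eq:ruler}
\end{equation}
This gives the unprojected size of the orbit without using the values of the precession rates. Equation~(\ref{eq:kepler}) then gives $M$ and $p$, Eq.~(\ref{eq:key}) gives $Q$, and Eq.~(\ref{eq:nu}) gives $\chi$.

\subsection{Neglected Effects}
\label{sec:neglected}

Equation~(\ref{eq:delay}) omits the Shapiro delay, lensing, and periodic PN corrections to the orbit. A template for real data must include these, along with higher orders in Eqs.~(\ref{eq:kepler})--(\ref{eq:k}), because an error of order $M$ in $a$ biases $Q$ by order unity. They introduce no new parameters, and App.~\ref{app:validity} shows that they affect the statistical uncertainties only at higher order.

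As in Ref.~\cite{Laeuger}, the inner binary is circular and its spin precession is ignored. The SMBH tide perturbs its GW frequency $f$ by a fraction of order $(n/\pi f)^2$. The periodic part acts as a delay of order $n/(\pi f)^2$, below $0.1$~s in our examples. Radiation reaction \cite{Peters} changes $a$ by less than $10^{-4}a$ in those examples, and App.~\ref{app:rapid} covers the resulting frequency drift.

We also assume vacuum. A mass $M_{\rm enc}$ distributed near the orbit changes $k$ by $O(M_{\rm enc}/M)$, and so imitates a quadrupole of order $p^2M_{\rm enc}/M$.

\section{Parameter Estimation with the Fisher Information Matrix}
\label{sec:fisher}

\subsection{Parameter Uncertainties in the Time Domain}

We regard the Fisher matrix as the quadratic form $\Gamma=(\delta h|\delta h)$ on parameter variations. The marginalized uncertainty of a quantity $g$ is
\begin{equation}
\Delta g=\max\{\delta g:\ \Gamma\le1\}.
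\label{eq:def}
\end{equation}
Dropping a nonnegative part of $\Gamma$, or adding parameters, can only increase $\Delta g$.

The observed frequency $f$ obeys $|\dot f|\ll f^2$, so the noise spectrum $S_n$ can be evaluated at the instantaneous frequency \cite{BC04}:
\begin{equation}
\Gamma=\int dt\,\frac{|H|^2}{S_n(f)}\,|\delta\ln H+i\,\delta\Phi|^2 ,
\end{equation}
summed over channels. Unlike the stationary phase approximation, this does not require $f$ to be monotonic. A change of the outer orbit contributes $-2\pi f\,\delta D$ to $\delta\Phi$.

We allow $H$ and the intrinsic phase to change by arbitrary functions that vary slowly over one outer orbit. This covers the BBH masses, coalescence time and phase, distance, sky position and de Sitter precession, as well as slow environmental dephasing. Any specific model of these effects gives uncertainties no larger than ours. The amplitude term then drops out, leaving
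\begin{equation}
\Gamma=\int dt\,w\,(\delta D+y)^2,\qquad w=(2\pi f)^2\frac{d\rho^2}{dt},
\label{eq:timing}
\end{equation}
where $y(t)$ is a free slow function and $\rho$ is the signal-to-noise ratio (SNR).

We use the weight $w$ averaged over antenna pattern and BBH orientation, and take it to vary on the time scale $T$. If the true weight varies faster, as it does just before merger, any slowly varying lower bound on it gives upper bounds on the uncertainties. Define
\begin{equation}
\sigma_t^{-2}=\int w\,dt,\qquad
T_1^2=\min_{\alpha}\overline{(t-\alpha)^2},\qquad
T_2^4=\min_{\alpha,\alpha'}\overline{(t^2-\alpha t-\alpha')^2},
\end{equation}
where the bar is the $w$-weighted time average. The timing precision obeys $\sigma_t\le1/(2\pi f_{\min}\rho)$. For constant $w$, $T_1^2=T^2/12$ and $T_2^4=T^4/180$.

\subsection{Reduced Fisher Matrix}

We minimize Eq.~(\ref{eq:timing}) over $y$ and average over the fast angles $\ell$ and $\omega$, but not over $\Lambda$. The result, derived in App.~\ref{app:averages}, is
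\begin{equation}
\Gamma=\frac12\int dt\,w\Big[\,\big|\delta(bV)+ibV\delta\psi\big|^2+|V|^2\big(K_e\,\delta e^2+K_\ell\,\delta\ell^2\big)+\delta\gamma^2\Big],
\label{eq:reduced}
\end{equation}
where
\begin{equation}
b^2=1-\frac{3e^2}{4},\qquad
\delta\psi=\delta\omega+\frac{\eta}{b^2}\delta\ell,\qquad
K_e=\frac{2-4e^2+3e^4}{8\eta^2b^2},\qquad
K_\ell=\frac{e^2}{4b^2}.
\end{equation}
The variations $\delta\ell$, $\delta\psi$ and $\delta\Lambda$ are independent linear functions of time. No expansion in $e$ or $\dot\Lambda T$ has been made.

\section{Results and Discussion}
\label{sec:results}

The formulas in this section are derived in App.~\ref{app:derivation}. They hold at fixed $e$, $\chi$ and orientation, with relative corrections of order $p^{-1/2}$ and $(\dot\omega T)^{-1}$.

For any fixed nodal advance $\dot\Lambda T>0$, Eq.~(\ref{eq:reduced}) is positive definite in all ten parameters, even without the Einstein delay. The quadrupole uncertainty is
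\begin{equation}
\Delta Q=F\,\frac{\sigma_t}{M},
\label{eq:scaling}
\end{equation}
where $F$ is finite and depends only on $e$, the orientation, $\dot\Lambda T$ and the shape of $w$. The spin uncertainty is smaller by a factor $O(p^{-1/2})$, so Eq.~(\ref{eq:scaling}) is also the uncertainty of the no-hair deviation $Q-\chi^2$. By comparison, the periodic quadrupole signature \cite{WK} is a delay of order $QM^2/a$, which alone gives $\Delta Q\sim(a/M)\,\sigma_t/M$.

When nodal precession is rapid, $\dot\Lambda T\gg1$, the coefficient is explicit. Define
\begin{align}
\mathcal G&=4\sin^2\theta+\frac{2\cos^2\theta\,(1-4x^2)}{1-x^2}+\frac{4\cos^4\theta\;x^2(1+x^2)}{\sin^2\theta\,(1-x^2)^2},\label{eq:G}\\
U&=\tfrac12(1+x^2)\sin^2\theta+(1-x^2)\cos^2\theta,\\
W&=(1-x^2)\sin^2\theta\left[\tfrac14(1-x^2)\sin^2\theta+\tfrac12(1+x^2)\cos^2\theta\right],\\
\beta&=\frac{e}{\eta^2}+\frac{3e}{4b^2}.
\end{align}
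With $M$, $\chi$ and $Q$ all free, and up to relative corrections of order $(\dot\Lambda T)^{-1}$,
\begin{align}
\Delta Q&=\frac{8\eta^2}{1+x^2}\left[\frac{\mathcal G}{b^2}+\frac{2\beta^2}{K_eU}\right]^{1/2}\frac{\sigma_t}{M},\label{eq:dQ}\\
\frac{\Delta M}{M}=3\frac{\Delta a}{a}&=3\left[\frac{\mathcal G}{b^2}+\frac{9e^2}{8b^4K_eU}\right]^{1/2}\frac{\sigma_t}{a}.\label{eq:dM}
\end{align}
Equation~(\ref{eq:dQ}) is our main result. It does not depend on $a$, because the quadrupole is a fraction $\sim QM/a$ of the pericenter advance, while the triplet predicts the rest of that advance to a fraction $\sim\sigma_t/a$. It also stays finite at small eccentricity, provided $e\,\dot\omega T\gg1$. It diverges for $I\to0$, where the triplet collapses to one line.

If the Kerr relation $Q=\chi^2$ is imposed in the same regime, then
\begin{align}
\frac{\Delta M}{M}&=\frac{3e}{\eta^2}\left[\frac{K_eU}{2}+\frac{b^2\beta^2}{\mathcal G}\right]^{-1/2}\frac{\sigma_t}{a},\label{eq:dMKerr}\\
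\frac{\Delta\chi}{\chi}&\le\left[\frac{2U}{W\dot\Lambda^2T_1^2}+\frac{18\eta^2}{e^2U\dot\omega^2T_1^2}+\frac{81\chi^2(1+x^2)}{4p\sin^2\theta}\right]^{1/2}\frac{\sigma_t}{ba}.\label{eq:dchi}
\end{align}
Every term in the last bracket vanishes for large $p$ and $\dot\Lambda T$. In this regime the spin is therefore measured more precisely than the mass.

When the triplet is not resolved, the Einstein delay supplies the length scale. For every value of $\dot\Lambda T$, with $\chi$ and $Q$ free,
\begin{equation}
\frac{\Delta M}{M}\le\frac{3}{\sqrt8\,e}\left[\frac aM+\frac{4}{K_e\,\overline{\sin^2\iota}}\right]^{1/2}\frac{\sigma_t}{a}.
\label{eq:dMslow}
\end{equation}
We call the precession slow if $\dot\Lambda T\ll1$ and $\dot\Lambda^2T_2^2\ll8e\sqrt{M/a}$. The spin then comes from second time derivatives of the projected orbit, as in pulsar timing \cite{WK,Liu}. Let $(S_1,S_2,S_3)$ be the components of $\hat S$ at mid-observation, in axes with $\hat L=(0,0,1)$ and $\hat N=(\sin\iota,0,\cos\iota)$. Assume $S_2\cos\theta\sin2\iota\ne0$, and set
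\begin{equation}
\kappa=\cot\iota,\qquad
\mathcal E=\frac{\sqrt8\,\sigma_t}{ba\,|\cos\theta|\,\dot\Lambda^2T_2^2}.
\end{equation}
With the Kerr relation imposed in the first line and $Q$ free in the second,
\begin{align}
\frac{\Delta\chi}{\chi}&\le\mathcal E\left[\big(S_1+(\kappa^{-1}+2\kappa)S_3\big)^2+\frac{(S_1^2+2\kappa S_1S_3-S_3^2)^2}{S_2^2}\right]^{1/2},\label{eq:dchislow}\\
\Delta Q&=\frac{4\sqrt p}{1+x^2}\left\{\frac{\eta^2\sigma_t^2}{2e^2M^2}+\frac{4\chi^2\mathcal E^2}{9}\left[(2\kappa^{-1}+5\kappa)^2+\frac{(5\kappa S_1-2S_3)^2}{S_2^2}\right]\right\}^{1/2}.\label{eq:dQslow}
\end{align}
These hold to leading order in the two small quantities that define the regime. Since $\mathcal E\propto\sigma_ta^5/(\chi^2M^4T^2)$, the spin bound degrades steeply with $a$. This agrees with the finding of Wu et al.\ that the semimajor axis has the strongest influence on precision \cite{WuKerr}.

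To attach numbers, we take the $50M_\odot+50M_\odot$ binary of Ref.~\cite{Laeuger}, which has $f=12$~mHz five years before merger. With chirp mass $\mathcal M$ and distance $D_L=1$~Gpc, its amplitude there is $h_0=4\mathcal M^{5/3}(\pi f)^{2/3}/D_L=3.4\times10^{-24}$. The sky-averaged LISA sensitivity is $S=1.5\times10^{-40}\,{\rm Hz}^{-1}$ \cite{Robson}, and $d\rho^2/dt=4h_0^2/(5S)$. The weight $w$ grows as the binary chirps, so it is conservative to hold it at its initial value. This gives $\sigma_t=4.3\,{\rm s}\times(D_L/{\rm Gpc})$. Thus $\sigma_t=1$~s corresponds to $D_L\approx230$~Mpc and $\rho\approx13$. An edge-on BBH has $5/16$ of the averaged weight, so the BBH inclination can raise the uncertainties by at most a factor of 1.8.

For $e=0.3$ and $\theta=I=60^\circ$, we have $\mathcal G=3.19$, $U=0.656$, $W=0.167$, $K_e=0.245$ and $\beta=0.571$. Equations~(\ref{eq:dQ}) and (\ref{eq:dM}) become
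\begin{equation}
\Delta Q\simeq16\,\frac{\sigma_t}{M}\simeq0.03\left(\frac{\sigma_t}{1\,{\rm s}}\right)\left(\frac{10^8M_\odot}{M}\right),
\qquad \frac{\Delta M}{M}\simeq6\,\frac{\sigma_t}{a}.
\end{equation}
Imposing the Kerr relation lowers the last coefficient to 2.4. Table~\ref{tab:numbers} evaluates the formulas for four systems. We give one digit because higher orders are not small at these radii. For example, the $p^{-2}$ term in Eq.~(\ref{eq:key}) alone raises the sensitivity of $Q$ to $p$ by about $9/p$, which is $30\%$ in the first row.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$M/M_\odot$ & $a/M$ & $\dot\Lambda T$ & $\Delta M/M$ ($Q$ free) & $\Delta Q$ & $\Delta\chi/\chi$ (Kerr)\\
\hline
$10^8$ & 30 & 25 & $4\times10^{-4}$ & 0.03 & $8\times10^{-5}$\\
$10^7$ & 60 & 31 & $2\times10^{-3}$ & 0.3 & $3\times10^{-4}$\\
\hline
$10^8$ & 100 & 0.7 & $8\times10^{-4}$ & 0.5 & $6\times10^{-3}$\\
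$10^7$ & 250 & 0.4 & $5\times10^{-3}$ & 7 & $6\times10^{-2}$\\
\hline
\end{tabular}
\caption{Leading-order uncertainties for $\sigma_t=1$~s, constant $w$, $T=5$~yr, $\chi=0.9$, $e=0.3$ and $\theta=I=60^\circ$. The upper rows use Eqs.~(\ref{eq:dQ}), (\ref{eq:dM}) and (\ref{eq:dchi}). The lower rows use Eqs.~(\ref{eq:dMslow})--(\ref{eq:dQslow}) with $\iota=45^\circ$, and lie near the edge of the slow regime. All uncertainties are proportional to $\sigma_t$.}
\label{tab:numbers}
\end{table}

For the two $10^8M_\odot$ systems, the $0.1\%$ mass precision of Ref.~\cite{Laeuger} survives with the spin, quadrupole and BBH phase all unknown. We do not claim smaller mass errors than forecasts that hold those quantities fixed. Spin uncertainties of a few percent, as quoted in Ref.~\cite{WuKerr}, appear here when the node advances by a fraction of a radian. With rapid precession they are smaller by more than two orders of magnitude at the same SNR. This comparison is with the summary figure of that paper, whose source population we have not recomputed. The quadrupole column has no counterpart in either study.

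\section{Conclusion and Future Directions}
\label{sec:conclusion}

The GW signal of one BBH on a tilted, eccentric orbit determines the mass, spin and quadrupole of the SMBH separately. The amplitudes of the nodal triplet give the size of the orbit, and the three orbital frequencies then give the three multipoles. The quadrupole uncertainty is of order ten times $\sigma_t/M$, and no model of the BBH's slow evolution is needed. Because the carrier comes from the inner binary, the test reaches SMBHs of $10^8M_\odot$, whose own inspiral signals lie at frequencies where LISA has little sensitivity.

The results have several limits. They are leading-order analytic expressions and have not been compared with a numerical Fisher matrix. The Fisher matrix describes only the main likelihood peak at high SNR \cite{Vallisneri}. Even isolated BBHs need $\rho\approx15$ for a blind LISA search \cite{Moore}, and these signals will probably need more. The best precision requires compact, tilted orbits, whose abundance is unknown. It also requires a clean environment, with $M_{\rm enc}\lesssim4\times10^{-5}M$ for the first row of Table~\ref{tab:numbers}.

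A Bayesian study with relativistic templates would address the first two limits. It could also restore the information in the de Sitter precession, which we discarded. That precession provides a fourth frequency, which might help distinguish surrounding matter from an anomalous quadrupole.

\appendix

\section{Validity of the Approximations}
\label{app:validity}

Suppose a correction changes $\sqrt\Gamma$ by at most a fraction $\epsilon$ for every parameter variation. By Eq.~(\ref{eq:def}), every uncertainty then changes by a factor between $(1+\epsilon)^{-1}$ and $(1-\epsilon)^{-1}$. We find the order of $\epsilon$ for each approximation by PN power counting, without computing the constants. Let $\varepsilon=\sigma_t/a$.

\emph{Angle averages.} Each term discarded in Eq.~(\ref{eq:reduced}) by averaging has the form $\int wY_1Y_2\,e^{i(j\ell+j'\omega)}dt$, with $|j'|\le2$ and $(j,j')\neq(0,0)$. The $Y_i$ are slow coefficients whose norms are bounded by a multiple of $\sqrt\Gamma$. They lie in the span of $e^{im\Lambda}$ and $te^{im\Lambda}$ with $|m|\le1$. These functions become orthogonal as $\dot\Lambda T\to\infty$, and their span tends to the polynomials of degree at most five as $\dot\Lambda T\to0$. In all cases the $Y_i$ vary at a rate $O(\dot\Lambda+1/T)$. One integration by parts gives $\epsilon=O[(\dot\Lambda+1/T)/\dot\omega]=O(p^{-1/2})+O[(\dot\omega T)^{-1}]$.

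\emph{Velocity effects.} The orbital velocity $v=O(p^{-1/2})$ modulates $f$, $H$, and the Jacobian between emission and arrival time. This multiplies $w$ and $y$ by factors $1+O(v)$, so $\epsilon=O(v)$. The direct dependence of the aberration on the outer parameters is smaller than that of the Doppler phase by $v/(2\pi fa)$.

\emph{Omitted delays.} We take $n,\dot\omega,\dot\Lambda$ to be the exact frequencies of a nonresonant orbit. The omitted delays are then periodic in the three angles and do not grow with time. They have sizes
\begin{equation}
a\,p^{-1},\qquad a\chi\,p^{-3/2},\qquad aQ\,p^{-2},
\end{equation}
for the spin-independent, spin and quadrupole terms. Consider a variation with $\Gamma\le1$. At fixed or large $\dot\Lambda T$, App.~\ref{app:scaling} shows that $\ln a$, $e$ and the angles vary by $O(\varepsilon)$, while $\delta\chi=O(p^{1/2}\varepsilon)$ and $\delta Q=O(p\varepsilon)$. Each omitted delay therefore varies by $O(\sigma_t/p)$, and $\epsilon=O(p^{-1})$.

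In the slow regime some variations are larger. The spin-independent terms depend on orientation only through $\iota$ and the angle between the pericenter and the projected line of sight. These angles and $\ln a$ vary by at most $O(p^{1/2}\varepsilon)$. By App.~\ref{app:slow}, $\delta(\chi\hat S)$ and $\delta Q/\sqrt p$ are of order $p\varepsilon+\varepsilon/(\dot\Lambda T)^2$, which is $O(p\varepsilon)$ because $\dot\omega T\gg1$. Hence $\epsilon=O(p^{-1/2})$.

\emph{Lensing.} If the orbit passes through an edge-on orientation, we discard the times when the BBH is within an angle $p^{-1/4}$ of alignment behind the SMBH. This removes a fraction $O(p^{-1/2})$ of the weight. The Einstein angle is $O(p^{-1/2})$, so in the remaining data the second image has relative amplitude $O(p^{-1/2})$. The Shapiro delay there varies by $O(\sigma_tp^{-3/4})$. Using the discarded data can only reduce the uncertainties.

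\section{Derivation of the Measurement Accuracy}
\label{app:derivation}

\subsection{Orbit Averages}
\label{app:averages}

Angle brackets denote the mean over $\ell$, with $d\ell=(1-e\cos E)\,dE$. Subscripts $\ell$ and $e$ on $\zeta$ and $\xi$ denote partial derivatives. We have $|\zeta|=1-e\cos E$ and
\begin{equation}
\zeta_\ell=\frac{-\sin E+i\eta\cos E}{1-e\cos E},\qquad
\zeta_e=-1-\frac{ie}{\eta}\sin E+\zeta_\ell\sin E .
\end{equation}
It follows that
\begin{equation}
{\rm Im}(\zeta^*\zeta_\ell)=\eta,\qquad
|\zeta_\ell|^2=\frac{1+e\cos E}{1-e\cos E},\qquad
|\zeta_e|^2=1+\Big(\frac{e^2}{\eta^2}+2+|\zeta_\ell|^2\Big)\sin^2E .
\end{equation}
Integration gives $\langle\zeta\rangle=-3e/2$, $\langle|\zeta|^2\rangle=1+3e^2/2$, $\langle|\zeta_\ell|^2\rangle=1$ and $\langle|\zeta_e|^2\rangle=5/2+e^2/(2\eta^2)$.

Let $\xi=\zeta+3e/2$ be the part with zero mean. Its Fourier coefficients in $\ell$ are real, since $\xi(-\ell)=\xi(\ell)^*$. Thus $\langle\xi^*\xi_e\rangle$ is real, while $\langle\xi^*\xi_\ell\rangle$ and $\langle\xi_\ell^*\xi_e\rangle$ are imaginary. We obtain
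\begin{equation}
\langle|\xi|^2\rangle=b^2,\quad
\langle\xi^*\xi_\ell\rangle=i\eta,\quad
\langle\xi^*\xi_e\rangle=b\frac{db}{de}=-\frac{3e}{4},\quad
\langle|\xi_\ell|^2\rangle=1,\quad
\langle|\xi_e|^2\rangle=\frac{1+e^2}{4\eta^2}.
\end{equation}
Now split off the components along $\xi$:
\begin{equation}
\xi_\ell=\frac{i\eta}{b^2}\,\xi+\xi_\ell^\perp,\qquad
\xi_e=\frac{d\ln b}{de}\,\xi+\xi_e^\perp .
\end{equation}
The remainders have a purely imaginary inner product, and
\begin{equation}
\langle|\xi_\ell^\perp|^2\rangle=1-\frac{\eta^2}{b^2}=K_\ell,\qquad
\langle|\xi_e^\perp|^2\rangle=\frac{1+e^2}{4\eta^2}-\frac{9e^2}{16b^2}=K_e .
\end{equation}

The minimum of Eq.~(\ref{eq:timing}) is at $y=-\langle\delta D\rangle$, which replaces $\zeta$ by $\xi$. The Doppler delay then varies by ${\rm Re}(e^{i\omega}X)$, where
\begin{align}
X&=\xi\,(\delta V+iV\delta\omega)+V(\xi_\ell\,\delta\ell+\xi_e\,\delta e)\nonumber\\
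&=\frac{\xi}{b}\,[\delta(bV)+ibV\delta\psi]+V(\xi_\ell^\perp\delta\ell+\xi_e^\perp\delta e).
\end{align}
Its mean square over $\omega$ and $\ell$ is $\langle|X|^2\rangle/2$. This gives all of Eq.~(\ref{eq:reduced}) except the last term.

The Einstein delay has zero mean and is independent of $\omega$, so its cross term with the Doppler delay averages to zero. Its variation is
\begin{equation}
\delta\gamma\,\sin E+\frac{\gamma\cos E\,(\delta\ell+\delta e\sin E)}{1-e\cos E}.
\end{equation}
The two pieces are orthogonal, because $\sin E\cos E$ and $\sin^2E\cos E$ integrate to zero over $E$. The first contributes $\delta\gamma^2/2$. The second contributes a nonnegative amount smaller than the $K_e$ and $K_\ell$ terms by $O(p^{-1})$, and we drop it.

\subsection{Arbitrary Nodal Advance}
\label{app:scaling}

The first term of Eq.~(\ref{eq:reduced}) is the squared modulus of
\begin{equation}
\sum_{m=-1}^{1}\big[\delta(bc_m)+ibc_m(\delta\psi+m\,\delta\Lambda)\big]e^{im\Lambda}.
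\label{eq:lines}
\end{equation}
The six functions $e^{im\Lambda}$ and $te^{im\Lambda}$ are linearly independent on any interval. The sum therefore vanishes identically only if each bracket does. The real parts give $\delta(bc_m)=0$. Since $c_{\pm1}\ne0$, the imaginary parts give $\delta\psi=\delta\Lambda=0$. The remaining Doppler terms vanish only if $\delta e=\delta\ell=0$, since $K_e,K_\ell>0$. Finally, $(A,B,C)$ determine $(a,I,\theta)$ smoothly through Eq.~(\ref{eq:ruler}) and $\cos\theta=C/(a\sin I)$. The Doppler part of $\Gamma$ is thus positive definite.

Take as variables $\ln a$, $e$, the angles, and the frequencies multiplied by $T$. The Doppler part is then $\varepsilon^{-2}$ times a matrix depending only on $e$, the orientation, $\dot\Lambda T$ and the shape of $w$. Each of these variables has uncertainty $O(\varepsilon)$. The Einstein term is smaller by $O(p^{-1})$.

Because $nT\gg1$, we may neglect $\delta n/n$ in Eq.~(\ref{eq:kepler}). With $p\simeq\eta^2/(na)^2$, this gives
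\begin{equation}
\delta\ln M=3\,\delta\ln a=3\Big[\delta\ln(ba)+\frac{3e}{4b^2}\delta e\Big],\qquad
\delta\ln p=-2\,[\delta\ln(ba)+\beta\,\delta e].
\label{eq:dp}
\end{equation}
Varying Eq.~(\ref{eq:key}), with each coefficient kept at leading order, gives
\begin{equation}
\delta Q=-\frac{4}{1+x^2}\Big[p\,\delta\ln p+\frac{p^2}{3}\,\delta(k+3x\nu)\Big].
\label{eq:varQ}
\end{equation}
The first term is $O(p\varepsilon)$. In the second, $\nu\,\delta x=O(\nu\varepsilon)$, while $\delta k$ and $\delta\nu$ are of order $\varepsilon/(nT)=\nu\varepsilon/(\dot\Lambda T)$. The second term is therefore $O(p^{1/2}\varepsilon)$, and
\begin{equation}
\delta Q=\frac{8p}{1+x^2}\,[\delta\ln(ba)+\beta\,\delta e]
\label{eq:varQ2}
\end{equation}
at leading order. Since $p\varepsilon=\eta^2\sigma_t/M$, Eq.~(\ref{eq:scaling}) follows. Equation~(\ref{eq:nu}) then gives $\delta\chi=3x\,\delta Q/(4\sqrt p)+O(\varepsilon)$.

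\subsection{Rapid Nodal Precession}
\label{app:rapid}

Averaging over $\Lambda$ removes the cross terms in Eq.~(\ref{eq:lines}). Using $\sum c_m^2=a^2U$, the Doppler part becomes
\begin{equation}
\Gamma=\frac{1}{2\sigma_t^2}\Big\{\sum_m[\delta(bc_m)]^2+b^2\sum_mc_m^2\,\overline{(\delta\psi+m\,\delta\Lambda)^2}+a^2U\big(K_e\,\delta e^2+K_\ell\,\overline{\delta\ell^2}\big)\Big\}.
\end{equation}
We put $t=0$ at the weighted mean time, so that phases and frequencies decouple. The quantities $bA$, $bB$, $bC$, $e$, $n$ and the pair $(\dot\psi,\dot\Lambda)$ are then mutually independent, with
\begin{equation}
\Delta(bA)^2=\Delta(bB)^2=4\sigma_t^2,\quad
\Delta(bC)^2=2\sigma_t^2,\quad
\Delta e^2=\frac{2\varepsilon^2}{K_eU},\quad
\Delta n^2=\frac{2\varepsilon^2}{K_\ell UT_1^2}.
\end{equation}
The $(\dot\psi,\dot\Lambda)$ block is $b^2T_1^2/(2\sigma_t^2)$ times a matrix with entries $\sum c_m^2$, $\sum mc_m^2=AB$ and $\sum m^2c_m^2=(A^2+B^2)/2$. That matrix has determinant $(B^2-A^2)^2/4+C^2(A^2+B^2)/2=a^4W$. From this and $x=A/B$,
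\begin{equation}
\Delta\dot\Lambda^2=\frac{2U\varepsilon^2}{b^2WT_1^2},\qquad
\Delta x^2=\frac{4(1+x^2)\,\varepsilon^2}{b^2\sin^2\theta}.
\end{equation}

By Eq.~(\ref{eq:ruler}), $a$ is homogeneous of degree one in $(A,B,C)$, so $ba$ is the same function of $(bA,bB,bC)$. Its derivatives are
\begin{equation}
a_A=\frac{\cos^2\theta\cos I}{\sin\theta\sin^2I},\qquad
a_B=\sin\theta-a_A\cos I,\qquad
a_C=\frac{\cos\theta}{\sin I}.
\end{equation}
Hence $\Delta(ba)^2=(4a_A^2+4a_B^2+2a_C^2)\,\sigma_t^2=\mathcal G\sigma_t^2$. Inserting this and $\Delta e$ in Eqs.~(\ref{eq:varQ2}) and (\ref{eq:dp}) gives Eqs.~(\ref{eq:dQ}) and (\ref{eq:dM}). At small $e$ we have $\Delta n\propto1/e$, so the $\delta k$ term dropped from Eq.~(\ref{eq:varQ}) has relative size $1/(e\,\dot\omega T)$.

For a Kerr black hole, Eqs.~(\ref{eq:nu}) and (\ref{eq:k}) determine $p$ and $\chi$ from $k$, $\nu$, $x$ and $e$. The dependence on $e$ enters only at $O(p^{-1})$. Keeping each other coefficient at leading order,
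\begin{align}
\delta\ln p&=-\frac{\delta k}{k}-\frac{2\chi}{\sqrt p}\Big(\delta x+x\frac{\delta\nu}{\nu}\Big),\label{eq:pKerr}\\
\frac{\delta\chi}{\chi}&=\frac{\delta\nu}{\nu}+\frac32\,\delta\ln p+\frac{3\chi}{4\sqrt p}\,\delta x
\simeq\frac{\delta\dot\Lambda}{\dot\Lambda}-\frac32\frac{\delta\dot\omega}{\dot\omega}-\frac{9\chi}{4\sqrt p}\,\delta x .
\end{align}
Here $\delta\dot\omega=\delta\dot\psi-\eta\,\delta n/b^2$. The $\delta\dot\psi$ part is smaller than $\delta\dot\Lambda/\dot\Lambda$ by $O(p^{-1/2})$. We keep the $\delta n$ part because it is enhanced by $1/e$. The three remaining terms are independent, and their variances sum to the square of the right side of Eq.~(\ref{eq:dchi}). This is an upper bound, since restricting the variations to $Q=\chi^2$ cannot raise the maximum in Eq.~(\ref{eq:def}).

Equation~(\ref{eq:pKerr}) also shows that $\delta\ln p\ll\varepsilon$. At leading order the Kerr constraint is therefore $\delta\ln(ba)=-\beta\,\delta e$, by Eq.~(\ref{eq:dp}). The inverse variance of $e$ becomes $\varepsilon^{-2}(K_eU/2+b^2\beta^2/\mathcal G)$, and $\delta\ln M=-3e\,\delta e/\eta^2$. This gives Eq.~(\ref{eq:dMKerr}).

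Three nodal cycles are enough to turn the $\Lambda$ average into a bound. Suppose $w\ge w_0$ for $N\ge3$ periods $P=2\pi/\dot\Lambda$. Let $\mathcal B$ be the threefold convolution of the unit-area box of width $P$, and set $w_*=w_0P\sum_{j=0}^{N-3}\mathcal B(t-jP)$, with $t$ measured from the start of these periods. The translates of $P\mathcal B$ sum to one, so $w_*\le w$. The Fourier transform of $w_*$ has triple zeros at the nonzero multiples of $\dot\Lambda$. Each harmonic of $\Lambda$ in Eq.~(\ref{eq:reduced}) has a coefficient at most quadratic in $t$, so the average is exact for $w_*$. The formulas thus hold as upper bounds with $\sigma_t^{-2}=(N-2)Pw_0$ and with $T_1$ computed from $w_*$.

Free frequency drifts add $t^2$ terms to $\delta\ell$, $\delta\psi$ and $\delta\Lambda$. They leave the amplitude and eccentricity blocks unchanged. For constant $w$ they also leave the mid-observation frequency errors unchanged, because $t$ and $t^2$ are then orthogonal.

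\subsection{Slow Nodal Precession}
\label{app:slow}

First drop the leading term of Eq.~(\ref{eq:reduced}), for any $\dot\Lambda T$. Then $\gamma$, $e$ and $n$ are independent, with $\Delta\gamma^2=2\sigma_t^2$ and $\Delta e^2=2\varepsilon^2/(K_e\overline{\sin^2\iota})$. Since $M=n^{1/2}(\gamma/2e)^{3/2}$ and $\delta n/n$ is negligible, Eq.~(\ref{eq:dMslow}) follows.

Next write $bV=e^{\mu-i\phi}$, where $\mu=\ln(ba\sin\iota)$ and $\phi$ is the azimuth of $\hat N$ in the basis $(\hat u_1,\hat u_2)$. The leading term of Eq.~(\ref{eq:reduced}) is $|bV|^2[\delta\mu^2+(\delta\psi-\delta\phi)^2]$. For $\dot\Lambda T\ll1$, $|V|$ is constant at leading order, and $\delta\mu$ and $\delta\psi-\delta\phi$ are quadratic in $t$. Their six coefficients, together with $\gamma,e,\ell_0,n$, serve as the ten parameters. Because $\delta\psi$ is linear in $t$, the errors of $\ddot\mu$ and $\ddot\phi$ are independent and equal:
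\begin{equation}
\Delta\ddot\mu=\Delta\ddot\phi=\frac{\sqrt8\,\sigma_t}{ba\sin\iota\;T_2^2}.
\end{equation}

Let $\vec s=\dot\Lambda\hat S$. In the frame $(\hat u_1,\hat u_2,\hat L)$, the vector $\vec s$ is constant and $d\hat N/dt=-\vec s\times\hat N$. Rotate the axes by a fixed angle so that $\hat N=(\sin\iota,0,\cos\iota)$ at $t=0$. Then $Z=N_1+iN_2\propto e^{\mu+i\phi}$ obeys $\dot Z/Z=-is_3+i(s_1+is_2)N_3/Z$, and $\dot N_3=s_2\sin\iota$ at $t=0$. Evaluating $\dot Z/Z$ and its derivative there gives
\begin{align}
\dot\mu&=-\kappa s_2,&
\ddot\mu&=\kappa s_1(\kappa s_1-s_3)-(1+\kappa^2)s_2^2,\nonumber\\
\dot\phi&=\kappa s_1-s_3,&
\ddot\phi&=s_2\,[(1+2\kappa^2)s_1-\kappa s_3].
\end{align}

The Einstein delay and $\mu$ fix $\iota$ to $O[\sigma_t/(e\sqrt{8Ma})]$. The rate $\dot\mu$ then fixes $s_2/\dot\Lambda$, with a further error $O[\varepsilon/(\dot\Lambda T)]$. Both errors are much smaller than $\mathcal E$ by the definition of the slow regime, so we hold $\iota$ and $s_2$ fixed. The cubic terms in $\delta\mu$ and $\delta\phi$ are then smaller than the quadratic ones by $O(\dot\Lambda T)$. What remains is
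\begin{equation}
\begin{pmatrix}\delta\ddot\mu/\kappa\\ \delta\ddot\phi/s_2\end{pmatrix}
=\begin{pmatrix}2\kappa s_1-s_3&-s_1\\ 1+2\kappa^2&-\kappa\end{pmatrix}
\begin{pmatrix}\delta s_1\\ \delta s_3\end{pmatrix}.
\end{equation}
The determinant is $s_1+\kappa s_3=\dot\Lambda\cos\theta/\sin\iota$. In terms of independent errors $g_1,g_2$ of unit variance, the solution is
\begin{equation}
\frac{\delta s_1}{\dot\Lambda}=\mathcal E\Big[-g_1+\frac{S_1}{S_2}g_2\Big],\qquad
\frac{\delta s_3}{\dot\Lambda}=\mathcal E\Big[-(\kappa^{-1}+2\kappa)g_1+\frac{2\kappa S_1-S_3}{S_2}g_2\Big].
\end{equation}

For a Kerr black hole, $\delta\chi/\chi\simeq\delta\dot\Lambda/\dot\Lambda=(S_1\delta s_1+S_3\delta s_3)/\dot\Lambda$, because $\delta\ln p\ll\mathcal E$. This gives Eq.~(\ref{eq:dchislow}), again as an upper bound.

For free $Q$, note that $n(k+3x\nu)=\dot\omega+3s_3=(\dot\omega-\dot\phi)+\kappa s_1+2s_3$. The rate $\dot\omega-\dot\phi$ is measured directly, to $O(\varepsilon/T)$, which is negligible beside $\delta s_1$ and $\delta s_3$. Also $\delta\ln p\simeq-\delta\gamma/\gamma$. Equation~(\ref{eq:varQ}) becomes
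\begin{equation}
\delta Q=\frac{4}{1+x^2}\Big[p\,\frac{\delta\gamma}{\gamma}-\frac{2\chi\sqrt p}{3}\,\frac{\kappa\,\delta s_1+2\,\delta s_3}{\dot\Lambda}\Big].
\end{equation}
Since $\gamma$, $g_1$ and $g_2$ are independent, Eq.~(\ref{eq:dQslow}) follows.

\end{document}
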